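\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sA}{\mathsf{A}}

\begin{document}

\title{\bf Picture Changing Operators and the Off-Shell Action\\ of $\mathrm{D=10}$ Super-Yang-Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The rheonomic Lagrangian of D=10, $\mathcal N=1$ super-Yang-Mills theory gives the component action or the pure spinor action, according to the Picture Changing Operator (PCO) against which it is integrated. Since it is not closed, cohomology does not tell us how these actions are related. We prove, off shell and for any compact gauge group, that an invertible local polynomial change of variables turns the minimal pure spinor action into the component action plus an algebraic quadratic form in auxiliary fields. We then show that the Lorentz and scale invariant PCOs form an affine space of dimension sixteen. A generic one gives super-Yang-Mills theory, but the other points of the line joining the component and pure spinor PCOs give two decoupled copies of it. Finally we construct a supersymmetric correction to the Lagrangian, of second order in the superspace constraints, after which all Poincar\'e invariant PCOs give exactly the same action.
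\end{abstract}

\section{Introduction}

Super-Yang-Mills theory (SYM) in ten dimensions has a simple component action \cite{BSS}, but the superspace constraints that describe it imply its field equations \cite{Witten,HS}. A superspace action must therefore be of an unconventional kind. Two such actions concern us here.

The first is the Chern-Simons action of the pure spinor formalism \cite{Berk1,Berk2}, which Berkovits credits to Schwarz and Witten. Its measure retains only five $\theta$'s and is degenerate. Berkovits expected the elimination of auxiliary fields to give the usual action, and left this unproved \cite{Berk2}. The full Maurer-Cartan equation of the pure spinor superfield was later shown to be equivalent to the component theory \cite{MS,EHSW}. The degenerate action, however, imposes only a projection of that equation. Chesterman stressed this point, and observed that the action changes with the BRST representative of the measure \cite{Chest}. The usual remedy is to pass to non-minimal variables, with infinitely many auxiliary fields \cite{CLWY,Ced}. We know of no proof that the minimal action itself is equivalent to SYM.

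The second is the rheonomic Lagrangian $\LL$ of D'Auria, Fr\'e and da Silva \cite{DFS,CDF}, a ten-form on superspace. In the theory of integral forms \cite{CCG} it defines one action for each PCO,
\begin{equation}\label{SY}
S_{\Y}=\int_{\mathcal M^{(10|16)}}\LL\wedge\Y^{(0|16)} .
\end{equation}
Fr\'e and Grassi \cite{FG} found that the component action $S_{comp}$ and the pure spinor action $S_{ps}$ both have this form. They inferred equivalence from the statement that the two PCOs are cohomologous, and asked which actions the other PCOs produce. The inference requires $d\LL=0$, as do the equivalence results of \cite{CCG,EHN}. Here $d\LL\neq0$, as \cite{FG} itself remarks. The same obstacle is discussed for D=11 supergravity in \cite{Grassi}.

In this paper we study (\ref{SY}) without assuming closure. We say that an action \emph{reduces to} $S$ if a change of variables brings it to $S$ plus a constant, nondegenerate quadratic form in finitely many further fields without derivatives, all remaining fields being absent. The change of variables and its inverse must be polynomial in the component fields and their derivatives. Let $S_{SYM}[a,\chi]$ be the second order action of \cite{BSS}. For any compact gauge group we prove the following.

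\begin{description}
\item[I.] \emph{The pure spinor action $S_{ps}$ reduces to $S_{SYM}$.}
\item[II.] \emph{The Poincar\'e invariant PCOs without dimensionful parameters form an affine space of dimension $16$. Outside a proper algebraic subset of it, $S_\Y$ reduces to $S_{SYM}$. For $\Y=(1-s)\Y_{comp}+s\Y_{ps}$ with $s\ne0,1$, it reduces instead to
\begin{equation}\label{double}
(1-s)\,S_{SYM}[a,\chi]+s\,S_{SYM}[a',\chi'] ,
\end{equation}
where the two multiplets are independent.}
\item[III.] \emph{There is a local, gauge invariant and super-Poincar\'e invariant ten-form $K$, which vanishes together with its first variation on the solutions of the superspace constraints, such that off shell
\begin{equation}\label{indep}
\int_{\mathcal M^{(10|16)}}(\LL-K)\wedge\Y=S_{ps}
\end{equation}
for every Poincar\'e invariant PCO, with or without dimensionful parameters.}
\end{description}

Thus the equivalence asserted in \cite{FG} holds for their two actions and for a generic invariant PCO. The principle that cohomologous PCOs give equivalent theories is false for $\LL$. For $\LL-K$ it holds on all invariant PCOs, and as an equality of actions.

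Sections 2--4 prepare the PCOs, the superfields and the pure spinor measure. Section 5 gives a normal form for $S_\Y$, and Section 6 proves I--III.

\section{Integral Forms}

On flat superspace, with coordinates $(x^a,\theta^\alpha)$, we put $\psi=d\theta$ and
\begin{equation}
n^a=\psi\gamma^a\theta,\qquad q^a=\psi\gamma^a\psi,\qquad V^a=dx^a+n^a,\qquad dV^a=q^a .
\end{equation}
Signs follow the total parity, so $\theta$ and $V$ are odd and $\psi$ is even. We omit wedge symbols, absorb factors of $i$ into constants, and drop total $x$-derivatives under the integral. The Fierz identity reads
\begin{equation}\label{fierz}
q^a\gamma_a\psi=0,\qquad q^a\gamma_a\theta+2n^a\gamma_a\psi=0 .
\end{equation}
The dimensions are $[x]=[V]=-1$ and $[\theta]=[\psi]=-\frac12$. We write $V^{(10-k)}_{a_1\dots a_k}$ for the $k$-fold contraction of $V^0\cdots V^9$, and $\Xi_p$ for the part of a form $\Xi$ that contains $p$ vielbeins $V$. The differential splits as
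\begin{equation}
d=t_0+D+\partial,\qquad t_0=q^a\frac{\partial}{\partial V^a},\quad D=\psi^\alpha D_\alpha,\quad \partial=V^a\partial_a ,
\end{equation}
with $D_\alpha=\partial_\alpha-(\gamma^a\theta)_\alpha\partial_a$. The three terms change $p$ by $-1,0,+1$.

Let $\CC$ be the algebra of polynomials in $V,\psi,\theta$, graded by form degree. On it $d=t_0+D_0$, where $D_0=\psi^\alpha\partial_\alpha$. A translation invariant $(0|16)$-form $\Y$ is a sum of terms $\theta^{16-j}V^k\iota^k\delta^{16}(\psi)$, with $\iota_\alpha=\partial/\partial\psi^\alpha$. Such a term extracts a coefficient of $\theta^jV^{10-k}\psi^k$. Hence $\Y$ is the same thing as a linear functional $y$ on $\CC^{10}$:
\begin{equation}
\int\Xi\wedge\Y=\int d^{10}x\;y(\Xi).
\end{equation}
It is closed exactly when $y\circ d=0$.

In the generators $dx,\psi,\theta$ one sees that the cohomology of $\CC$ is the exterior algebra on the $dx^a$. So $H^{11}=0$, and $H^{10}$ is spanned by $d^{10}x$, the class of a form being detected by setting $\theta=\psi=0$. By a \emph{PCO} we mean a closed $y$ with $y(d^{10}x)=1$. The simplest one is $\Y_{comp}=\theta^{16}\delta^{16}(\psi)$. Any two are cohomologous, $y-y'=\eta\circ d$ with $\eta$ a functional on $\CC^{11}$, and
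\begin{equation}\label{stokes}
\int\Xi\wedge(\Y-\Y')=\int d^{10}x\;\eta(d\Xi).
\end{equation}
We call a PCO \emph{invariant} if it is Lorentz invariant. We call it \emph{homogeneous} if it has only terms with $j=k$, so that it contains no dimensionful parameter. By complete reducibility, $\eta$ can be chosen invariant or homogeneous whenever $y$ and $y'$ are.

\subsection{Descent}

We use the method of $t_0$-cohomology, as developed in \cite{BH,MSX}. The operator $t_0$ is the Koszul differential of the ten quadrics $q^a$. These define the pure spinor cone, which has codimension five. The Koszul homology of $r$ polynomials that define a variety of codimension $c$ vanishes above degree $r-c$ \cite[Theorem 1.6.17]{BrH}. Therefore a $t_0$-closed form with $p\ge6$ is $t_0$-exact.

Fix a Lorentz equivariant linear operator $h$ on polynomials in $V$ and $\psi$ such that $t_0ht_0=t_0$. It raises $p$ by one and commutes with supersymmetry.

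\medskip\noindent\emph{If $\Xi$ is closed, $\Xi_p=0$ for $p<5$, and $\Xi_5$ is $t_0$-exact, then $\Xi=d(K_6+\dots+K_{10})$, where $K_4=K_5=0$ and}
\begin{equation}\label{descent}
K_{p+1}=h\,(\Xi_p-DK_p-\partial K_{p-1}).
\end{equation}
Indeed, by induction the bracket is the lowest component of the closed form $\Xi-d(K_6+\dots+K_p)$. It is therefore $t_0$-closed. It is $t_0$-exact by assumption for $p=5$ and by the vanishing theorem for $p\geq6$, so $dK_{p+1}$ removes it. For $p=10$, exactness means that it is zero.

We shall apply this to multiples of the Chevalley-Eilenberg cocycle
\begin{equation}
\omega=\psi\gamma^{a_1\dots a_5}\psi\,V_{a_1}\cdots V_{a_5},\qquad d\omega=t_0\omega=0 .
\end{equation}
For an element $q^ag_a$ of the ideal $(q)$, with $g_a$ independent of $V$, we have
\begin{equation}\label{ideal}
q^ag_a\,\omega=t_0(V^ag_a\,\omega).
\end{equation}

\subsection{A closed PCO with eleven $\theta$'s}\label{eleven}

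\emph{There is an invariant PCO $\Y_{ps}$ all of whose terms have the form $\theta^{11}V^5\iota^5\delta^{16}(\psi)$.}

Suppose that $d^{10}x=d\xi+\zeta_++\zeta_-$ in $\CC$, where $\zeta_+$ has $p\ge6$ and $\zeta_-$ has $p\le4$. Then $d\zeta_+$ has $p\ge5$ and $d\zeta_-$ has $p\le4$, so both vanish. The form $\zeta_+$ is exact by (\ref{descent}), and $\zeta_-$ is exact because it vanishes at $\psi=0$. This contradicts the non-exactness of $d^{10}x$. Hence some functional equals $1$ on $d^{10}x$ and vanishes on all exact forms and all components with $p\neq5$. Its invariant homogeneous part is the required $y_{ps}$.

This argument is needed because the explicit form of this type given in \cite{FG} is not closed. Represent its factor $\epsilon\,\theta^{11}$ by five anticommuting spinors $\rho_\alpha$. The form then becomes $(V^am_a)^5$, with $m_a=\iota\gamma_a\rho$. The operator $t_0$ acts as $\gamma^a_{\alpha\beta}\,\partial_{\iota_\alpha}\partial_{\iota_\beta}\partial_{V^a}$ and gives a nonzero multiple of
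\begin{equation}\label{missing}
(V^em_e)^2\,V^bV^c\,m^a\,\rho\gamma_{abc}\rho .
\end{equation}
For pure $\iota$ the vector $m^a$ lies in a null five-plane. Contract the four $V$'s with two copies of the two-form that pairs this plane with a complementary null plane. The result is a nonzero multiple of $m^am^bm^c\rho\gamma_{abc}\rho$, the nonvanishing scalar recalled in (\ref{Omega}) below. So (\ref{missing}) is not zero. We shall see that the action obtained in \cite{FG} is nevertheless the correct one.

\subsection{Counting the invariant PCOs}\label{count}

\emph{The invariant homogeneous PCOs form an affine space of dimension $16$.}

They are $y_{comp}+\eta\circ d$, with $\eta$ invariant and homogeneous. Let $\mathsf S$ be the span of the $\psi^\alpha$. Invariant functionals on the monomials $V^{10-k}\psi^m\theta^j$, where $m+j=2k$, correspond to equivariant maps
\begin{equation}
\mathrm{Sym}^m\mathsf S=\bigoplus_r\,(r,0,0,0,m-2r)\ \longrightarrow\ \Lambda^k\mathbf{10}\otimes\Lambda^j\mathsf S^* .
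\end{equation}
Grade both sides by the Cartan generator that commutes with $\mathfrak{so}(8)$. Every summand on the left has top grade $m/2$, while the top grade on the right is at most $1+j/2$.

In $\CC^{12}$ we have $m=j+4$, so there are no invariants. Since $H^{11}=0$, it follows that $y$ determines $\eta$.

In $\CC^{11}$ we have $m=j+2$ and $k=j+1$. The two top grades agree for $0\le j\le8$, and the maps correspond bijectively to $\mathrm{Spin}(8)$ maps between the top pieces,
\begin{equation}
\mathrm{Sym}^{j+2}\mathbf 8_s\longrightarrow\Lambda^j\mathbf 8_v\otimes\Lambda^j\mathbf 8_c .
\end{equation}
The left side is the sum of the harmonics of degrees $j+2,j,\dots$ on $S^7=\mathrm{Spin}(8)/\mathrm{Spin}(7)$. Comparing highest weights and central characters shows that no other harmonic occurs on the right. By Frobenius reciprocity the number of maps is $\dim\mathrm{End}_{\mathrm{Spin}(7)}\Lambda^j\mathbf 8$. For $j=0,\dots,4$ the module $\Lambda^j\mathbf 8$ is
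\[
\mathbf 1,\qquad \mathbf 8,\qquad \mathbf 7+\mathbf{21},\qquad \mathbf 8+\mathbf{48},\qquad \mathbf 1+\mathbf 7+\mathbf{27}+\mathbf{35},
\]
and $\Lambda^{8-j}\cong\Lambda^j$. The total is $1+1+2+2+4+2+2+1+1=16$.

\section{D=10 $\mathcal N=1$ SYM in Superspace}

The fields are $\Phi=(A,W^\alpha,\FF_{ab})$, with values in the gauge algebra, whose invariant metric we denote by $\Tr$. Here $A=V^aA_a+\sA$, with $\sA=\psi^\alpha A_\alpha$, is an unconstrained superconnection with curvature $F=dA+A^2$. The superfields $A_\alpha,A_a,W,\FF$ are independent and have dimensions $\frac12,1,\frac32,2$. The rheonomic constraints are
\begin{equation}\label{constraints}
F=\FF_{ab}V^aV^b+c_1V^a\,\psi\gamma_aW,\qquad \nabla W=V^a\nabla_aW+c_2\,\FF_{ab}\gamma^{ab}\psi ,
\end{equation}
where the nonzero constants $c_i$ depend on conventions. We do not impose them.

There is a unique gauge transformation $e^\sigma$ with $\sigma|_{\theta=0}=0$ that leads to the Wess-Zumino gauge $\theta^\alpha A_\alpha=0$. It is found order by order, because $\theta^\alpha D_\alpha$ counts the $\theta$'s. Its components are local polynomials in those of $A_\alpha$. We may thus take $\sigma$ and the gauge fixed superfields as our variables, and $\sigma$ drops out of any gauge invariant action. In this gauge put $a_a=A_a|_{\theta=0}$ and $\chi=W|_{\theta=0}$, and let $f_{ab}$ be the curvature of $a$.

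We use the following theorem of Harnad and Shnider \cite{HS}. Contracting (\ref{constraints}) with $\theta^\alpha D_\alpha$ gives a recursion in $\theta$. For arbitrary $(a,\chi)$ this defines superfields $\Phi_0[a,\chi]$ in Wess-Zumino gauge, which are local, covariant and homogeneous polynomials in $a$ and $\chi$. They satisfy all of (\ref{constraints}) when $(a,\chi)$ solves the SYM equations. The lowest component of $\FF$ is $f$, and
\begin{equation}\label{lift}
\sA_0[a,\chi]=-n^aa_a+c_3\,n^a(\chi\gamma_a\theta)+O(\theta^3),\qquad c_3\ne0 .
\end{equation}

For a general configuration we write
\begin{equation}\label{dev}
\Phi=\Phi_0[a,\chi]+u .
\end{equation}
The components of $u$ transform in the adjoint representation of the residual gauge group. Let $u_\Delta\in U_\Delta$ collect those of dimension $\Delta$. With a superscript for the order in $\theta$, the first of these spaces come from
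\begin{equation}\label{table}
\begin{array}{ll}
U_1: & A_\alpha^{(1)}=\mathbf{10}+\mathbf{126},\\[2pt]
U_{3/2}: & A_\alpha^{(2)}=\mathbf{16}+\mathbf{144}+\mathbf{1200},\qquad A_a^{(1)}=\mathbf{16}+\mathbf{144},\\[2pt]
U_2: & A_\alpha^{(3)},\ A_a^{(2)},\ W^{(1)},\ \FF^{(0)},\\[2pt]
U_{5/2}: & A_\alpha^{(4)},\ A_a^{(3)},\ W^{(2)},\ \FF^{(1)},\\[2pt]
U_3: & A_\alpha^{(5)},\ A_a^{(4)},\ W^{(3)},\ \FF^{(2)} .
\end{array}
\end{equation}
The gauge condition has removed $\Lambda^2\mathsf S=\mathbf{120}$ from $A_\alpha^{(1)}$ and $\Lambda^3\mathsf S=\mathbf{560}$ from $A_\alpha^{(2)}$.

\section{The Pure Spinor Measure}\label{measure}

Let $\OO$ be the ring of polynomials in $\psi$ modulo $(q)$. In $\OO$ we write $\lambda$ for $\psi$, $Q$ for $D$ and $Q_0$ for $D_0$. The part $\OO_m$ of degree $m$ is the irreducible representation $(0,0,0,0,m)$. Berkovits' measure \cite{Berk1,Berk2} is an invariant functional $\langle\ \rangle$ on $\OO_3\otimes\Lambda^5[\theta]$. It annihilates $Q_0$-exact elements and is nonzero on
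\begin{equation}\label{Omega}
\Omega=n^an^bn^c\,\theta\gamma_{abc}\theta .
\end{equation}

We complexify and use a weight basis. Let $\lambda_\circ$ have the weight $\frac12(1,1,1,1,1)$. Let $L_{ij}=-L_{ji}$, with $1\le i,j\le5$, be the commuting generators that lower the $i$-th and $j$-th entries of a weight. Put $\lambda_{ij}=L_{ij}\lambda_\circ$. Let $\lambda_i$ be the component whose weight has its only positive entry in place $i$, with $\lambda_5=L_{12}L_{34}\lambda_\circ$. We use the same notation for $\theta$. One of the pure spinor relations is then
\begin{equation}\label{pf}
\lambda_\circ\lambda_5=\lambda_{12}\lambda_{34}-\lambda_{13}\lambda_{24}+\lambda_{14}\lambda_{23}.
\end{equation}

The sum of the entries of a weight is $\frac52,\frac12,-\frac32$ for $\theta_\circ,\theta_{ij},\theta_i$. On monomials in $\theta$ its minimum is $-\frac{15}2$, attained only by $\theta_1\cdots\theta_5$. An invariant functional on $\OO_m\otimes\Lambda[\theta]$ is determined by its values on $\lambda_\circ^m$ times monomials for which this sum is $-5m/2$. We conclude:

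\medskip\noindent\emph{There is no nonzero invariant functional on $\OO_4\otimes\Lambda[\theta]$. On $\OO_3\otimes\Lambda[\theta]$ the only ones are multiples of Berkovits' measure, and}
\begin{equation}\label{N}
N=\langle\lambda_\circ^3\,\theta_5\,\Theta\rangle\ne0,\qquad \Theta=\theta_1\theta_2\theta_3\theta_4 .
\end{equation}

Although the measure is degenerate, it has the following property.

\medskip\noindent\emph{The pairing
\begin{equation}\label{pairing}
(\mathsf u,\mathsf v)\longmapsto\langle(Q_0\mathsf u)\,\mathsf v\rangle
\end{equation}
has no kernel in $\mathsf u$ on $\mathbf{126}\subset A_\alpha^{(1)}$, with $\mathsf v\in A_\alpha^{(5)}$, or on $\mathbf{144}+\mathbf{1200}\subset A_\alpha^{(2)}$, with $\mathsf v\in A_\alpha^{(4)}$.}

\medskip
The kernel is a subrepresentation and the three representations are inequivalent, so one nonzero value for each is enough. We need not impose the gauge condition on $\mathsf v$, since $Q_0$-exact terms in $\mathsf v$ do not contribute.

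For the $\mathbf{126}$, take $\mathsf u=\lambda_\circ\theta_\circ$ and $\mathsf v=\lambda_\circ\theta_5\Theta$. The value is $N$.

For the $\mathbf{144}$, the elements $\theta^\alpha n^a$ span $\mathbf{16}+\mathbf{144}$, and $Q_0(\theta^\alpha n^a)=\lambda^\alpha n^a$. The $\mathbf{16}$ is annihilated by $Q_0$, by (\ref{fierz}). Now $\Omega$ is a sum of terms $\lambda^\alpha n^a$ multiplied by elements of order $\lambda\theta^4$. Since $\langle\Omega\rangle\ne0$, the $\mathbf{144}$ is not in the kernel.

For the $\mathbf{1200}$, take $\mathsf u=\lambda_\circ\theta_\circ\theta_{34}$ and $\mathsf v=\lambda_{12}\Theta$. The weight of $\mathsf u$ is $\frac12(3,3,1,1,3)$, which occurs in no other summand of $\mathbf{16}\otimes\mathbf{120}$. We have
\begin{equation}\label{two}
\langle(Q_0\mathsf u)\,\mathsf v\rangle=\langle\lambda_\circ^2\lambda_{12}\theta_{34}\Theta\rangle-\langle\lambda_\circ\lambda_{12}\lambda_{34}\theta_\circ\Theta\rangle .
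\end{equation}
All the $L_{ij}$ annihilate $\Theta$. Invariance under $L_{12}$, applied to $\lambda_\circ^3\theta_{34}\Theta$, shows that the first term is $-N/3$. Invariance under the $SL(4)$ acting on the labels $1,\dots,4$ gives
\[
\langle\lambda_\circ\lambda_{ij}\lambda_{kl}\theta_\circ\Theta\rangle=r\,\epsilon_{ijkl}
\]
for some number $r$. By (\ref{pf}), $\langle\lambda_\circ^2\lambda_5\theta_\circ\Theta\rangle=3r$. Moving $L_{12}L_{34}$ from the $\theta$'s to the $\lambda$'s, we find
\begin{equation}
N=\langle(L_{12}L_{34}\lambda_\circ^3)\,\theta_\circ\Theta\rangle
=\langle(6\lambda_\circ\lambda_{12}\lambda_{34}+3\lambda_\circ^2\lambda_5)\,\theta_\circ\Theta\rangle=15r .
\end{equation}
Hence (\ref{two}) equals $-N/3-N/15=-2N/5\ne0$.

\section{The Rheonomic Lagrangian and its Normal Form}

The Lagrangian constructed in \cite{DFS}, and reviewed in \cite{CDF,FG}, has dimension $-6$. Up to normalization it is
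\begin{align}\label{L}
\LL={}&\Tr\big(A\,dA+\tfrac23A^3\big)\,\omega\nonumber\\
&+\Tr\Big(\kappa_1F\,W\gamma^{abc}\psi\,V^{(7)}_{abc}+\kappa_2F\,\FF^{ab}\,V^{(8)}_{ab}+\kappa_3\,W\gamma^a\nabla W\,V^{(9)}_a+H\Big).
\end{align}
The constants $\kappa_i$ are nonzero. The form $H$ is Lorentz invariant and quadratic in $W$ and $\FF$. It contains no derivatives, no explicit $\theta$, and at least eight $V$'s. We need no numerical coefficients, only the two properties established in those references:
\begin{itemize}
\item[(i)] At $\theta=\psi=0$, $\LL$ is the first order component Lagrangian. That is, for a constant $c\ne0$,
\begin{equation}\label{comp}
S_{comp}=S_{SYM}[a,\chi]+c\int d^{10}x\,\Tr\big(\FF|_{\theta=0}-f\big)^2 .
\end{equation}
\item[(ii)] In $\delta\LL=\Tr(\delta\Phi\,E)+d(\dots)$, the Euler-Lagrange forms $E$ vanish throughout superspace on the solutions of (\ref{constraints}).
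\end{itemize}

An infinitesimal gauge transformation changes $\LL$ by an exact form, so every $S_\Y$ is gauge invariant. The form $d\LL$ is strictly gauge invariant, and
\begin{equation}\label{dL}
d\LL=(\Tr F^2)_0\,\omega+\text{terms with }p\ge6 .
\end{equation}
By (ii), $\delta(d\LL)=d\,\Tr(\delta\Phi\,E)$ vanishes at every point on a solution of the constraints, for every $\delta\Phi$. Each coefficient of $d\LL$ is a homogeneous polynomial of positive dimension in the superfields and their derivatives. By Euler's identity it vanishes wherever its first variation does. Thus \emph{$d\LL$ vanishes to second order on the solutions of (\ref{constraints})}. This is the property that will replace closure.

\medskip\noindent\emph{For every homogeneous PCO, in the variables (\ref{dev}),}
\begin{align}\label{normal}
S_\Y=S_{SYM}[a,\chi]+\int d^{10}x\,\Tr\Big[&B_2(u_2,u_2)+u_1\cdot\big(B_1u_3+P_3\big)\nonumber\\
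&+u_{3/2}\cdot\big(B_{3/2}u_{5/2}+P_{5/2}\big)\Big].
\end{align}
\emph{The $B$'s are constant matrices, and $P_3,P_{5/2}$ are local covariant polynomials in $f,\chi,u_1,u_{3/2},u_2$.}

\medskip
By (\ref{stokes}), $S_\Y-S_{comp}$ is the integral of the density $\mathcal D=\eta(d\LL)$. This is a gauge invariant polynomial of dimension four in $f,\chi,u$ and their covariant derivatives. Each of its monomials has at least two factors. A factor that involves neither $u_1$ nor $u_{3/2}$ has dimension at least $\frac32$. So the only monomials free of $u_1$ and $u_{3/2}$ are of the types
\begin{equation}\label{five}
\chi\,\nabla\chi,\qquad \chi\,u_{5/2},\qquad f\,f,\qquad f\,u_2,\qquad u_2\,u_2 ,
\end{equation}
with constant coefficient tensors.

Consider backgrounds with $u=0$ in which $a$ and $\chi$ point along a single generator of the gauge algebra, with arbitrary constant $f$ and $\chi$. They solve the SYM equations. Hence $\Phi_0[a,\chi]$ solves the constraints, and $\delta\mathcal D=0$ pointwise. At a given point we can vary $\nabla\chi$, $u_{5/2}$, $f$ and $u_2$ independently, keeping $a$ and $\chi$ fixed there and $u_1=u_{3/2}=0$ everywhere. These four variations show that the first four terms in (\ref{five}) are absent.

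In all other monomials we integrate by parts until a factor $u_1$ is undifferentiated, or a factor $u_{3/2}$ if there is no $u_1$. On dimensional grounds $u_3$ occurs only in $u_1u_3$, and $u_{5/2}$ only in $u_{3/2}u_{5/2}$. Components of higher dimension do not occur. Finally, the last term of (\ref{comp}) contributes to $B_2$. This proves (\ref{normal}).

The normal form gives a criterion.

\medskip\noindent\emph{If $B_1:U_3\to U_1^*$ and $B_{3/2}:U_{5/2}\to U_{3/2}^*$ are surjective, then $S_\Y$ reduces to $S_{SYM}$.}

\medskip
Indeed, we can then trade complements of their kernels for the new variables
\begin{equation}\label{shift}
v_3=B_1u_3+P_3,\qquad v_{5/2}=B_{3/2}u_{5/2}+P_{5/2}.
\end{equation}
This substitution is triangular, so its inverse is again local and polynomial. The bracket in (\ref{normal}) becomes $B_2(u_2,u_2)+u_1\cdot v_3+u_{3/2}\cdot v_{5/2}$, and the kernels of the three $B$'s drop out.

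The matrices $B$ are read off by applying $y$ to the quadratic part of $\LL$, evaluated at $a=\chi=0$ and $x$-independent $u$. In particular they depend linearly on $y$.

\section{PCOs and the Actions They Produce}

\subsection{The pure spinor action}

Only the component $\LL_5$ contributes against $\Y_{ps}$. It comes from the Chern-Simons term. Consider the invariant functional $g\mapsto y_{ps}(g\,\omega)$ on polynomials in $\psi$ and $\theta$ that are cubic in $\psi$. It vanishes on $(q)$, by (\ref{ideal}) and the closure of $y_{ps}$. It is not zero, because (\ref{normal}) shows that the action is not. By Section \ref{measure} it is Berkovits' measure. Therefore
\begin{equation}\label{Sps}
S_{ps}=\int\LL\wedge\Y_{ps}=\int d^{10}x\,\Big\langle\Tr\big(\sA\,Q\sA+\tfrac23\sA^3\big)\Big\rangle ,
\end{equation}
which is the action found in \cite{FG}. Its normalization is fixed by (\ref{normal}), so it is the same for every choice of $\Y_{ps}$ in Section \ref{eleven}. Moreover eleven is the least possible number of $\theta$'s. A homogeneous PCO with at most ten $\theta$'s in each term would annihilate $\LL$, contradicting (\ref{normal}).

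The action (\ref{Sps}) depends only on $A_\alpha$, so we may evaluate it on any slice that projects bijectively onto the space of $A_\alpha$'s. In (\ref{dev}), set to zero the parts of $u$ in $A_a,W,\FF$, the $\mathbf{10}$ in $A_\alpha^{(1)}$ and the $\mathbf{16}$ in $A_\alpha^{(2)}$. Call the remainder $\mathsf u$. By (\ref{lift}), the map
\begin{equation}
(a,\chi,\mathsf u)\longmapsto\sA=\sA_0[a,\chi]+\mathsf u
\end{equation}
is a triangular polynomial bijection onto the spinor connections in Wess-Zumino gauge.

On this slice (\ref{normal}) holds with $U_1=\mathbf{126}$ and $U_{3/2}=\mathbf{144}+\mathbf{1200}$. The matrices $B_1$ and $B_{3/2}$ are nonzero multiples of the pairing (\ref{pairing}), so they are surjective. After (\ref{shift}) we obtain
\begin{equation}\label{result1}
S_{ps}=S_{SYM}[a,\chi]+\int d^{10}x\,\Tr\Big[u_{\mathbf{126}}\cdot v_{\overline{\mathbf{126}}}+u_{\mathbf{144}}\cdot v_{\overline{\mathbf{144}}}+u_{\mathbf{1200}}\cdot v_{\overline{\mathbf{1200}}}+B_2(u_2,u_2)\Big].
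\end{equation}
This proves statement I, including the interaction terms.

\subsection{The line between the two PCOs}

For every $s$, the form $\Y_s=(1-s)\Y_{comp}+s\Y_{ps}$ is an invariant homogeneous PCO, cohomologous to both $\Y_{comp}$ and $\Y_{ps}$. Its action is $(1-s)S_{comp}+sS_{ps}$.

Before any gauge fixing, $S_{comp}$ depends only on the lowest components of $A_a,W,\FF$, while $S_{ps}$ depends only on $A_\alpha$. These two sets of variables are disjoint. We apply the change of variables of the previous subsection to $A_\alpha$ alone, and call the resulting multiplet $(a',\chi')$. By (\ref{comp}) and (\ref{result1}), the action reduces to (\ref{double}).

For $s\ne0,1$ the theory thus has two independent Yang-Mills symmetries and twice as many physical polarizations as SYM. For $0<s<1$ both copies have kinetic terms of the correct sign.

\subsection{A generic PCO}

Let $\mathcal Y$ be the vector space of all closed, invariant, homogeneous functionals $y$. The PCOs of Section \ref{count} form its hyperplane $y(d^{10}x)=1$. By (\ref{table}) and Schur's lemma, the criterion of Section 5 splits into five conditions, one for each of
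\[
\mathbf{10},\quad\mathbf{126},\quad\mathbf{16},\quad\mathbf{144},\quad\mathbf{1200}.
\]
Each says that the corresponding isotypic part of $U_1$ or $U_{3/2}$ pairs without kernel. Each defines a Zariski open cone in $\mathcal Y$. It suffices to show that these cones are nonempty, for then their intersection is open and dense in the hyperplane.

\paragraph{The $\mathbf{126}$ and the $\mathbf{1200}$.} These occur once, and $y_{ps}$ satisfies both conditions.

\paragraph{The $\mathbf{144}$.} Define $y_1$ by $y_1(\psi^\alpha\theta^\beta V^{(9)}_a)=\gamma_a^{\alpha\beta}$, and by zero on all other monomials. It is closed, because it annihilates $D_0(\theta^\alpha\theta^\beta V^{(9)}_a)$ and every $t_0$-exact form contains two $\psi$'s.

For $A_b=\theta\cdot\xi_b$ and $\FF^{ab}=\theta\cdot\varphi^{ab}$, the $\kappa_2$ term gives a nonzero multiple of $\varphi^{ab}\gamma_a\xi_b$. If this vanishes for all $\varphi$, then $\gamma_a\xi_b=\gamma_b\xi_a$. Contraction with $\gamma^a$ gives $8\xi_b+\gamma_b\gamma^a\xi_a=0$, and a further contraction with $\gamma^b$ gives $\gamma^a\xi_a=0$. Hence $\xi=0$.

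Now take $y=y_{ps}+y_1$, and pair $(A_a^{(1)},A_\alpha^{(2)})$ with $(\FF^{(1)},A_\alpha^{(4)})$. Counting $V$'s and $\theta$'s shows that the off-diagonal blocks vanish. The diagonal blocks are the one just computed and (\ref{pairing}). Neither has a kernel on its $\mathbf{144}$.

\paragraph{The $\mathbf{10}$ and the $\mathbf{16}$.} Introduce the invariant forms
\begin{equation}
w=q_c\,\theta\gamma^{abc}\theta\,V^{(8)}_{ab},\qquad z=n_c\,\psi\gamma^{abc}\theta\,V^{(8)}_{ab},\qquad X=q_c\,\psi\gamma^{abc}\theta\,V^{(8)}_{ab}.
\end{equation}
They satisfy $D_0w=2X$ and $D_0z=X$. By (\ref{fierz}), $q_c\,\psi\gamma^{abc}\theta=q^bn^a-q^an^b$, so $X\ne0$. Choose an invariant homogeneous $\eta$, supported on $p=8$, with $\eta(X)=1$. Then $y=\eta\circ d$ lies in $\mathcal Y$ and has $y(w)=2$, $y(z)=1$.

For the $\mathbf{10}$, take $A=n^mb_m$ and $\FF^{ab}=\theta\gamma^{abc}\theta\,b'_c$. Since $dA=q^mb_m$, their pairing is $\frac1{10}\kappa_2\,(b\cdot b')\,y(w)$, which is nondegenerate.

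The two copies of the $\mathbf{16}$ in $U_{3/2}$ are $A=n^m(\mu\gamma_m\theta)$ and $A'=V^m(\mu\gamma_m\theta)$. We may treat the spinor $\mu$ as commuting. By (\ref{fierz}),
\begin{equation}
dA=\tfrac32\,q^m(\mu\gamma_m\theta),\qquad dA'=q^m(\mu\gamma_m\theta)-V^m(\mu\gamma_m\psi).
\end{equation}
We pair them with $\FF^{ab}=\nu\gamma^{ab}\theta$ and $W^\alpha=\theta^\alpha(\nu\cdot\theta)$, through the $\kappa_2$ and $\kappa_1$ terms respectively. Each entry is proportional to $\mu\cdot\nu$, so it can be computed by summing over dual bases of $\mu$ and $\nu$.
\begin{itemize}
\item The entry $(A,\FF)$ contains $q^m\,\theta\gamma_m\gamma^{ab}\theta$. It is a nonzero multiple of $y(w)$.
\item The entry $(A,W)$ contains $\theta\gamma_m\theta=0$, and vanishes.
\item In the entry $(A',W)$ the first term of $dA'$ drops out for the same reason. The second term gives a nonzero multiple of $y(z)$.
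\end{itemize}
The $2\times2$ matrix is triangular, with nonzero diagonal.

All five cones are therefore nonempty. Together with Section \ref{count} and the previous subsection, this proves statement II.

\subsection{A Lagrangian for which all invariant PCOs agree}

Let $J$ be the $\gamma$-traceless part of the quartic polynomial $(\Tr F^2)_0$ in $\psi$. It is a gauge invariant superfield in the representation $\OO_4$, and it is quadratic in $F_{\alpha\beta}$. By construction $(\Tr F^2)_0-J\in(q)$. The $p=0$ component of $d\,\Tr F^2=0$ says that $D(\Tr F^2)_0\in(q)$. Hence $DJ\in(q)$ as well.

We apply the descent (\ref{descent}) twice. First, the closed form $d(J\omega)$ has lowest component $(DJ)\,\omega$, which is $t_0$-exact by (\ref{ideal}). So
\begin{equation}
d(J\omega)=dM ,
\end{equation}
where $M$ has $p\ge6$ and is obtained from $J$ by a Poincar\'e covariant linear differential operator. Second, the form $d\LL-J\omega+M$ is closed. By (\ref{dL}) its lowest component is $\big((\Tr F^2)_0-J\big)\omega$, which is again $t_0$-exact. Therefore it equals $dK$, where $K$ has $p\ge6$, and
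\begin{equation}\label{dhat}
d(\LL-K)=J\omega-M .
\end{equation}

The coefficients of $K$ are linear combinations of $D_\alpha$ and $\partial_a$ derivatives of $J$ and of the coefficients of $d\LL$. So $K$ is local, gauge invariant and super-Poincar\'e invariant. It vanishes to second order on the solutions of (\ref{constraints}), because $J$ and $d\LL$ do.

Let $\Y$ be any invariant PCO, homogeneous or not, and write $y-y_{ps}=\eta\circ d$ with $\eta$ invariant. By (\ref{stokes}) and (\ref{dhat}),
\begin{equation}
\int(\LL-K)\wedge(\Y-\Y_{ps})=\int d^{10}x\;\eta(J\omega-M).
\end{equation}
Terms with an $x$-derivative integrate to zero. What remains is an invariant linear functional of
\[
\int d^{10}x\,J\ \in\ \OO_4\otimes\Lambda[\theta].
\]
By Section \ref{measure} it is zero. Moreover $K\wedge\Y_{ps}=0$, since $K$ contains at least six $V$'s and $\Y_{ps}$ contains five. This proves (\ref{indep}) and statement III. By statement I, every one of these actions reduces to $S_{SYM}$.

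In particular, choosing $\Y=\Y_{comp}$ gives the exact off-shell relation between the two actions of \cite{FG}:
\begin{equation}
S_{ps}=S_{comp}-\int K\big|_{\theta=\psi=0}.
\end{equation}

\section{Conclusions}

We close with some remarks on the scope of these results.

\begin{description}
\item[a)] Statement III cannot be strengthened to closure, and the action in (\ref{indep}) is the only possible one. Let $K'$ be any gauge invariant and supersymmetric polynomial ten-form of dimension $-6$, at least quadratic in the fields. The coefficient of $V^p\psi^{10-p}$ in $K'$ has dimension $(p-2)/2$, and every gauge covariant superfield has dimension at least one. Hence $p\ge6$. The $p=5$ component of $d(\LL-K')$, evaluated on a pure spinor, is then $(\Tr F^2)_0\,\omega\ne0$, so $\LL-K'$ is not closed. Also $K'\wedge\Y_{ps}=0$. So if the action of $\LL-K'$ is the same for all invariant PCOs, it must be $S_{ps}$.

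\item[b)] Equation (\ref{result1}) shows why the degeneracy of the minimal measure is harmless. Auxiliary fields of dimension less than two could acquire kinetic terms. In $S_{ps}$ these are the $\mathbf{126}$, $\mathbf{144}$ and $\mathbf{1200}$, and each is set to zero by a Lagrange multiplier. All the other auxiliary fields are algebraic or absent. On the line $\Y_s$, by contrast, a second vector and a second spinor have no multiplier, and they propagate.

\item[c)] Two questions remain open. We have exhibited a line in the exceptional set of statement II, but we have not classified all the theories that occur on that set. Also, like \cite{FG}, we have treated the action without ghosts and antifields. Statement I proves the expectation of \cite{Berk2} in this sector, and we make no claim about the antifield terms.
\end{description}

\end{document}
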